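# No symmetric (120, 35, 10) design is point-transitive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kajiura and Matsumoto proved by computer search that there is no (120, 35, 10) difference set. We prove the stronger statement that no symmetric (120, 35, 10) design has a point-transitive automorphism group. The main tool is a spinor-norm obstruction to 2-groups acting on symmetric designs. We also show that, for almost all primes $p$, no group contains a difference set with parameters $(p(p+1)(p+3)/2,\ p(p+2),\ 2p)$. The case $p=5$ of this family is (120, 35, 10).

## 1. Introduction

A $(v,k,\lambda)$ difference set in $G$ is equivalent to a symmetric $(v,k,\lambda)$ design on whose points $G$ acts regularly. Throughout, $0<\lambda<k$ and $n=k-\lambda$.

**Known results.** Turyn [11] excluded abelian (120, 35, 10) difference sets. Becker [1] excluded all but six of the 47 groups of order 120, and Kajiura and Matsumoto [6] excluded those six by computer. Braić's classification [2] shows that no symmetric (120, 35, 10) design has a point-primitive group. Whether such a design exists at all is open.

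These parameters are the case $t=2$, $p=5$ of the family
$$\mathcal P_t(p)=\Big(\frac{p((p+t)^2-1)}{t},\ p(p+t),\ pt\Big),\qquad p\text{ prime},\quad t\mid p^2-1 .$$
Here $n=p^2$, so the Bruck–Ryser–Chowla conditions hold. For $t=1$, difference sets exist for every $p$ (McFarland [9]). For $t\ge2$ and $p>t+1$ there are no *abelian* ones (Leung, Ma and Schmidt [8]).

**New results.**

**Theorem 1.** *No symmetric (120, 35, 10) design has a point-transitive automorphism group.*

In particular, no strongly regular graph with parameters (120, 35, 10, 10) or (120, 34, 8, 10) is vertex-transitive. Its open or closed neighbourhoods, respectively, would form such a design.

To state the obstruction, suppose that $4\mid v$ and that every prime divisor of $n$ is $1 \bmod 4$. Then $k$ is odd and $\lambda$ is even. Since $v$ is even, $n=s^2$ for an integer $s$, and we choose its sign so that $s\equiv k \pmod 4$. We say that the parameters satisfy $(\star)$ if, in addition,
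$$w:=\prod_{p\text{ odd},\ p\mid k+s}p^{\operatorname{ord}_p v}\equiv 3\pmod 4 .$$

**Theorem 2.** *A symmetric design satisfying $(\star)$ has no 2-group $T$ of automorphisms with any of the following properties.*

- *(a) Some normal subgroup $K$ contains all point stabilizers of $T$, and $T/K\cong C_2\times C_2$.*
- *(b) $T=T_0\times\langle z\rangle$, where $z$ is an involution and $T_0$ contains all point stabilizers of $T$ and fixes no point.*
- *(c) All point orbits of $T$ have the same length, and $T$ induces a noncyclic group on each.*

*In particular, a group containing a difference set satisfying $(\star)$ has cyclic Sylow 2-subgroups, and hence is solvable.*

For every prime $p\equiv5\pmod 8$, the parameters $\mathcal P_2(p)$ satisfy $(\star)$, with $s=-p$ and $w=p(p+1)/2$. So part (a) alone excludes 41 of the 47 groups of order 120 without computation, including $S_5$, $C_2\times A_5$ and $\mathrm{SL}_2(5)$.

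**Theorem 3.** *Fix $t\ge2$. The primes $p$ for which some group contains a $\mathcal P_t(p)$ difference set have density zero among the primes.*

*For $t=2$, no group contains one if $p\equiv5\pmod 8$, $3\,\|\,p+1$ and $11\,\|\,p+3$ (for example, $p=173$).*

Theorem 1 uses [2] and the tables in [4, 5]. It uses the theorem of [6] only for the six groups $C_{15}\rtimes C_8$. Theorems 1 and 3 depend on the classification of finite simple groups. No new computer calculation is used.

## 2. The spinor-norm obstruction

On a positive definite rational quadratic space, the spinor norm $\theta$ is the homomorphism from the orthogonal group to $\mathbb Q_{>0}/\text{squares}$ that sends the reflection in $x$ to $x\cdot x$. We use two standard facts.

- **(S1)** Let $p$ be odd. If the Gram matrix is diagonal with $p$-adic unit entries and $U$ is $p$-integral, then $\operatorname{ord}_p\theta(U)$ is even [10, §92].
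- **(S2)** If $I+U$ is invertible, then $\theta(U)=\det((I+U)/2)$ modulo squares [12].

Define
$$\sigma(U)=\prod_{p\equiv3\ (4)}(-1)^{\operatorname{ord}_p\theta(U)} .$$
This is the odd part of $\theta(U)$ modulo 4. It is multiplicative on products and orthogonal sums, and it is unchanged when the form is scaled by 2. Congruences in this section are in the ring of 2-integral rationals.

**Lemma 4.** *Let $W$ be a 2-integral isometry.*

1. *If $W\equiv I\pmod 4$, then $\sigma(W)=1$.*
2. *Suppose $W^TW=I$ and $W\equiv I\pmod 2$. The pairs $i\ne j$ with $W_{ij}\equiv2\pmod4$ form a graph $\Gamma(W)$ with all degrees even, and $\sigma(W)=(-1)^{\#\mathrm{edges}}$.*

*Proof.* (1) Write $W=I+4Y$. Since $\pm1=\det W\equiv1+4\operatorname{tr}Y\pmod{16}$, the trace of $Y$ is even. Thus $\det((I+W)/2)=\det(I+2Y)\equiv1\pmod4$, and (S2) applies.

(2) Write $W=I+2Z$, so that $Z+Z^T+2Z^TZ=0$. Hence $Z$ is symmetric modulo 2. The diagonal equations $Z_{ii}+\sum_jZ_{ji}^2=0$ show that all degrees are even.

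When two such matrices are multiplied, their graphs add modulo 2. The reflection in $e_i+e_j+e_l$ has a triangle as its graph and has $\sigma=-1$. A graph with even degrees is a sum of triangles modulo 2, and the number of triangles has the parity of the number of edges. Multiplying $W$ by these reflections and by a diagonal sign matrix (for which $\sigma=1$) reduces the claim to (1). ∎

Now take a design satisfying $(\star)$, with point set $X$ and block-by-point incidence matrix $M$. Then $MM^T=M^TM=nI+\lambda J\equiv I\pmod 2$. Let $T$ be a 2-group of automorphisms.

For $S\le T$, let $F$ be the submatrix of $M$ on the $S$-fixed blocks and points. Nontrivial $S$-orbits have even length, so $FF^T\equiv I$ and $F^TF\equiv I\pmod2$. Hence $F$ is square. By Burnside's theorem on marks, the points and blocks are isomorphic $T$-sets. We identify them, so that $M$ commutes with $T$.

Put
$$U=\frac1s\Big(M-\frac{\lambda}{k+s}J\Big),\qquad U'=-\frac1s\Big(M-\frac{\lambda}{k-s}J\Big).$$
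Since $k^2-s^2=\lambda v$, both matrices are orthogonal and fix the all-one vector $\mathbf 1$. Also $U=-U'R$, where $R$ is the reflection in $\mathbf 1$. The matrix $U$ is 2-integral, because $k+s\equiv2\pmod4$ and $\lambda$ is even.

**Lemma 5.** *For $K\le T$, the restriction $U^K$ of $U$ to the $K$-fixed vectors has $\sigma(U^K)=-1$.*

*Proof.* The $K$-orbit sums form an orthogonal basis whose squared lengths are powers of 2. In particular, $\theta(-I)$ is a power of 2.

Let $p\equiv3\pmod4$, so $p\nmid s$. If $p\nmid k+s$, then $U$ is $p$-integral and $\operatorname{ord}_p\theta(U^K)$ is even by (S1). If $p\mid k+s$, then $U'$ is $p$-integral, so
$$\operatorname{ord}_p\theta(U^K)\equiv\operatorname{ord}_p\theta(R)\equiv\operatorname{ord}_pv\pmod 2 .$$
Hence $\sigma(U^K)\equiv w\equiv-1\pmod 4$. ∎

Suppose that $K\trianglelefteq T$ and $T/K$ is elementary abelian. Let $O_i=Tx_i$ be the point orbits, let $S_i=T_{x_i}$, and let $\Xi_i$ be the group of characters of $T/K$ that are trivial on $S_i$. Regard $\chi\in\Xi_i$ as the function on $O_i$ given by $\chi(gx_i)=\chi(g)$.

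These functions form an orthogonal basis of the $K$-fixed vectors, with squared lengths $|O_i|$. In this basis $U^K=\bigoplus_\chi U_\chi$, where $U_\chi$ is indexed by $\{i:\chi\in\Xi_i\}$ and has entries
$$u_{ij}(\chi)=\sum_{y\in O_j}U(x_i,y)\chi(y).\tag{1}$$
By Lemma 5,
$$\prod_\chi\sigma(U_\chi)=-1.\tag{2}$$

**Proof of Theorem 2(a).** The four matrices $U_\chi$ are isometries of the same form $\operatorname{diag}(|O_i|)$. By (1), they are congruent modulo 2 and their sum is $0$ modulo 4. Thus $U_1^{-1}U_\chi=I+2Z_\chi$ with $\sum_\chi Z_\chi\equiv0\pmod2$. It follows that
$$\prod_\chi (U_1^{-1}U_\chi)\equiv I\pmod4 .$$
Lemma 4(1) gives $\prod_\chi\sigma(U_\chi)=1$, contradicting (2).

Every noncyclic 2-group has a quotient $C_2\times C_2$, so every semiregular 2-group of automorphisms is cyclic. A group with cyclic Sylow 2-subgroups has a normal 2-complement, and so is solvable by the Feit–Thompson theorem. This proves the last assertion of Theorem 2. ∎

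**Proof of Theorem 2(b).** Write $X=X_0\sqcup zX_0$ with $X_0$ invariant under $T_0$. Then
$$U=\begin{pmatrix}D_0&D_1\\D_1&D_0\end{pmatrix},$$
and $D_0\pm D_1$ are orthogonal. The matrix $W=(D_0+D_1)^{-1}(D_0-D_1)$ is congruent to $I$ modulo 2, commutes with $T_0$, and has $\sigma(W)=\sigma(U)=-1$.

The degrees of $\Gamma(W)$ are even and are constant on the $T_0$-orbits, which have even length. So the degree sum is divisible by 4 and the number of edges is even. This contradicts Lemma 4(2). ∎

**Proof of Theorem 2(c).** Take $K=\Phi(T)$, the Frattini subgroup. Then each $|\Xi_i|$ is even and $U_\chi^TU_\chi=I$. Choose the $x_i$ so that conjugate stabilizers $S_i$ are equal. Say that $i,j$ have the same *type* if $S_i=S_j$.

The summand in (1) is constant on $S_i$-orbits. If the types differ, then $S_i$ fixes no point of $O_j$, so $u_{ij}(\chi)$ is even.

*Reduction to $U_1\equiv I\pmod 2$.* Consider a $(0,1)$-vector of weight $2\bmod4$ supported on indices of one type. The reflection in it is 2-integral and induces a $T$-equivariant isometry of $\mathbb Q^X$. Multiplying $U$ on the left by this isometry multiplies an even number of the $U_\chi$ by the same reflection. So (2) is preserved.

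Suppose that some columns of $U_1$ already agree with those of $I$ modulo 2, and call the other indices *remaining*. For a remaining index $j$, let $\Sigma$ be the set of positions of the odd entries in column $j$. By orthonormality, $\Sigma$ consists of remaining indices of the type of $j$, and $|\Sigma|\equiv1\pmod4$.

If $|\Sigma|>1$, some remaining index $l$ of this type lies outside $\Sigma$. Otherwise another remaining column of this type would have odd inner product with column $j$. Reflecting in the vector with support $\Sigma\cup\{l\}$ turns column $j$ into $e_l$ modulo 2. Once the column has a single odd entry, a reflection of weight 2 moves that entry to position $j$, if necessary. The finished columns are unchanged modulo 2.

So we may assume that $U_1\equiv I\pmod2$. By (1), every $U_\chi\equiv I\pmod 2$.

*Counting edges.* By (2) and Lemma 4(2), the graphs $\Gamma_\chi=\Gamma(U_\chi)$ have an odd number of edges in total. We show that this number is even. Fix $i\ne j$ and put $d=|\Xi_i\cap\Xi_j|$.

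If $d\ge4$, then $\sum_\chi u_{ij}(\chi)\equiv0\pmod4$ by (1). So $\{i,j\}$ is an edge in an even number of the graphs.

If $d=2$, write $\Xi_i\cap\Xi_j=\{1,\chi\}$. Suppose that $S_i$ fixes a point $gx_j$ with $\chi(g)=-1$. Then $S_i=S_j$, the element $g$ normalizes $S_i$, and $\ker\chi$ is the only maximal subgroup containing $S_i$. Hence $T=S_i\langle g\rangle$ induces a cyclic group on $O_i$, contrary to hypothesis. So there is no such point, and (1) gives $u_{ij}(1)\equiv u_{ij}(\chi)\pmod4$. Thus $\{i,j\}$ is an edge in both graphs or in neither.

It remains to count the edges of $\Gamma_1$ with $d=1$, which we call *exceptional*. For such an edge the types differ and $u_{ij}(1)\not\equiv0\pmod 4$. So $S_i$ has an orbit $\{y,y'\}$ of length 2 in $O_j$.

The group $H=S_i\cap T_y$ has index 2 in both $S_i$ and $T_y$, and these two groups generate $T$ because $d=1$. Therefore $H\trianglelefteq T$, and $T/H$ is dihedral of order $2|O_i|\ge8$. The group $H$ is the kernel of $T$ on both orbits, and $S_i/H$ and $T_y/H$ represent the two classes of reflections. It follows that the graph of exceptional edges is bipartite.

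Moreover, $\Xi_i=\{1,\chi\}$ for some $\chi\neq1$. By the case $d=2$, the exceptional degree of $i$ is $\deg_{\Gamma_1}i-\deg_{\Gamma_\chi}i$, which is even. A bipartite graph with even degrees has an even number of edges. This is the required contradiction. ∎

## 3. Proof of Theorem 1

Suppose that $G$ is a point-transitive automorphism group of a symmetric (120, 35, 10) design, chosen so that no proper subgroup is transitive. We use the following standard facts [7, Chapter 3].

- The permutation characters on points and on blocks are equal.
- A nonidentity automorphism fixes at most $\lambda v/(k-\sqrt n)=40$ points.
- Suppose a normal subgroup of $G$ has $m$ point orbits, each of length $e=120/m$, and a block meets them in $b_1,\dots,b_m$ points. Then
$$\sum b_j=35,\qquad\sum b_j^2=25+10e,\qquad\sum b_j(e-b_j)=25(e-1).\tag{3}$$
For $m=2$ this gives $\{b_1,b_2\}=\{15,20\}$.

### Step 1. The Fitting subgroup $F(G)$ is cyclic and semiregular

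Let $N\trianglelefteq G$ be a $p$-group with orbits of length $p$. Take a block $B$ and an element $g\in N\setminus N_B$. On each $N$-orbit, the stabilizer $N_B$ is trivial or transitive. Hence it fixes all 50 points of $B\,\triangle\,gB$. So $N_B=1$ and $|N|=p$.

It follows that $|O_p(G)|\le p$ for odd $p$. By Theorem 2(c), $O_2(G)$ induces a cyclic group on one of its orbits, and hence on all of them. So it is abelian, and its subgroup of elements of order at most 2 has orbits of length at most 2. That subgroup therefore has order at most 2, so $O_2(G)$ is cyclic.

Thus $F(G)$ is cyclic. A cyclic normal subgroup of a transitive group is semiregular.

### Step 2. $G$ has a component

Otherwise $F(G)$ is self-centralizing. Its order divides 120, so its automorphism group is a 2-group. Hence $G=C_{15}\rtimes T$ for a 2-group $T$.

By minimality, every subgroup of index 2 in $G$ contains all point stabilizers. So $\Phi(T)$ contains all point stabilizers of $T$. By Theorem 2(a), $T=\langle g\rangle$ is cyclic.

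A point stabilizer of $G$ is then conjugate to $\langle g^8\rangle$. This subgroup is central, and hence trivial. So $G=C_{15}\rtimes C_8$ is regular, contrary to [6].

### Step 3. The possible components

No automorphism has prime order $q\ge11$ with $q\ne17$. Indeed, such an automorphism fixes $f\ge2$ points and $f$ blocks. Two fixed blocks meet in 10 fixed points, and dually, so $f\ge10$.

Let a fixed block $B$ contain $k_B$ fixed points. The nonfixed parts of the fixed blocks are disjoint, so the mean of $k_B$ is at least $35-(120-f)/f\ge24$. Then
$$10f(f-1)=\sum_B k_B(k_B-1)\ge552f,$$
which contradicts $f\le40$.

Let $L$ be a component of $G$. It is subnormal, so its orbit lengths divide 120. By [2], it is not primitive on $X$. Thus $L/Z(L)$ has a primitive action whose degree is a proper divisor of 120.

The tables [4; 5, Appendix B], together with the restriction on primes, leave the following simple groups. The second column lists their transitive degrees greater than 1 that divide 120, omitting primitive actions of degree 120.

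| Group | Degrees |
|---|---|
| $A_5$ | 5, 6, 10, 12, 15, 20, 30, 60 |
| $A_6$ | 6, 10, 15, 20, 30, 40, 60, 120 |
| $A_7$ | 15, 120 |
| $A_8$ | 8, 15, 120 |
| $A_{10}$ | 10 |
| $\mathrm{PSL}_2(7)$ | 8, 24 |
| $\mathrm{PSp}_4(3)$ | 40, 120 |

The centre $Z(L)\le F(G)$ is semiregular. The Schur multipliers of these groups show that its order divides 6.

Suppose it has a subgroup of order 3. Since $9\nmid120$, a Sylow 3-subgroup of a point stabilizer complements that subgroup in a Sylow 3-subgroup of $L$. By Gaschütz's theorem, $L$ splits over it. This is impossible because $L$ is perfect.

If $|Z(L)|=2$, then $L/Z(L)$ has a degree dividing 60, so it is alternating. Its double cover $L$ contains a quaternion group $Q_8$ with centre $Z(L)$. This $Q_8$ is semiregular, contrary to Theorem 2(a).

Hence $L$ is simple.

We record the orbital matrices of $A_5$ on 10 points. They are the identity and the adjacency matrices of the Petersen graph and its complement, with valencies $1,3,6$. Their eigenvalues on the constituents $\chi_4,\chi_5$, of degrees 4 and 5, are
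$$\chi_4:\ (1,-2,1),\qquad \chi_5:\ (1,1,-2).\tag{4}$$

### Step 4. $L$ is normal in $G$

Suppose that the normal closure of $L$ is $N=L_1\times\dots\times L_r$ with $r\ge2$. For an $N$-orbit $O\ni x$, let $d_i$ be the index in $L_i$ of the projection of $N_x$. Then $\prod d_i$ divides $|O|$.

Suppose that $L_i$ acts nontrivially on $O$ and $d_i=1$. Then $L_i\cap N_x$ is normal in $L_i$, so $L_i$ is semiregular on $O$ and is isomorphic to $A_5$. Every other $L_j$ preserves each of the at most two $L_i$-orbits in $O$. It acts there nontrivially, since $60>40$, and it centralizes a transitive group. So all factors are semiregular on $O$, and by conjugacy on $X$. This contradicts Theorem 2(a).

Thus $d_i\ge5$ whenever $L_i$ acts nontrivially on $O$, so at most two factors do. By the fixed-point bound and double counting, at least $2r/3$ factors do. Hence exactly two do, and $r\le3$.

By the table, exactly one of their two indices is divisible by 5, and $30\mid|O|$. Sending $O$ to the factor with that index is $G$-equivariant, so $r$ divides $120/|O|$. Therefore $r=2$ and $|O|\le60$. The pair of indices is $(5,6)$, $(5,12)$ or $(10,6)$ if $L\cong A_5$, and $(10,6)$ if $L\cong A_6$. No other group is possible. The same conclusions hold for blocks.

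Let $X_i$ be the union of the point orbits with $5\mid d_i$. Then $X_1,X_2$ are the orbits of a subgroup of index 2 in $G$. Each $N$-orbit in $X_2$ maps equivariantly onto a transitive six-point $L_1$-set.

Take a block $B$ with $5\mid d_1$. A subgroup of index 5 in $A_5$, or of index 10 in $A_6$, is transitive on every such six-point set. In those cases $6$ divides $|B\cap X_2|\in\{15,20\}$, which is false.

So $L\cong A_5$ and the indices are $(10,6)$, for blocks and dually for points. Each $N$-orbit is then a product of a 10-set and a 6-set. The character $\chi_4\otimes\chi_5$ of $N$ occurs exactly once on the points and once on the blocks, so $M$ acts on it as $\pm5$. By (4), this scalar is a subsum of $1,-2,1,-1,2,-1$. It therefore has absolute value at most 4, a contradiction.

### Step 5. Eliminating $L$

Now $L$ has $m$ orbits of length $e$, on points and on blocks. Its point stabilizers have even order, since otherwise its noncyclic Sylow 2-subgroup would be semiregular. The cases below cover all remaining entries of the table.

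**Case $e\le10$, except $L=A_5$ with $e=10$.** The actions are 2-transitive. On each point orbit, a block stabilizer is transitive or has orbits of lengths $1$ and $e-1$. So $b_j(e-b_j)\le e-1$. Since $m\le24$, this contradicts (3).

**Case $L=A_7$ or $A_8$, $e=15$.** On each point orbit, a block stabilizer has orbit lengths $1,14$ or $7,8$. Let $x$ of the $b_j$ lie in $\{1,14\}$ and $y$ of them in $\{7,8\}$. By (3), $x+4y=25$, and $x+y\le8$. So $y=6$ and $\sum b_j\ge42$, a contradiction.

**Case $L=A_8$, $e=120$.** A point stabilizer has order 168, so it is transitive on the eight letters or fixes one. In the first case, $A_7$ is transitive on $X$ with stabilizer of order 21. In the second, an elementary abelian subgroup acting regularly on the letters is semiregular on $X$. Both contradict Theorem 2(a).

**Case $L=\mathrm{PSp}_4(3)$.** The set $X$ maps equivariantly and three-to-one onto either the 40 points or the 40 lines of the generalized quadrangle of $L$. A block stabilizer is $3^{1+2}{:}\mathrm{SL}_2(3)$, $3^{1+2}{:}Q_8$, $3^3{:}S_4$ or $3^3{:}D_8$. Each has orbit lengths $1,12,27$ or $4,36$ on that 40-set. So the block size is a multiple of 4, or equals $x+12y+27z$ with nonnegative integers $x\le3$, $y$, $z$. The number 35 has neither form.

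**Case $L=A_6$, $e=20$.** The subdegrees are $1,1,9,9$, and $m=6$. A block must therefore contain at least three orbits of length 9 of its stabilizer. So $\sum b_j^2\ge243>225$, contrary to (3).

**Case $L=A_6$, $e=15$ or $30$.** There are two classes of stabilizers ($S_4$ or $A_4$ respectively), interchanged by the automorphisms outside $S_6$.

Suppose only one class occurs on points. Then the orbits are copies of the set of unordered or ordered pairs of six letters. The subgroup $H=\mathrm{PSL}_2(5)$ is transitive on each orbit, and $G$ preserves its $L$-class. By the Frattini argument, $N_G(H)$ is a proper transitive subgroup, contrary to minimality.

Otherwise each class accounts for 60 points, and a block meets these halves in 15 and 20 points. The block stabilizer is transitive on the six letters belonging to the other class. For $e=30$, this makes the intersection with that half a multiple of 6, a contradiction.

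For $e=15$, the four $b_j$ in that half lie in $\{0,3,12,15\}$. They must sum to 15, so one is at least 12. The other four sum to 20. Hence $\sum b_j^2\ge144+100>175$, contrary to (3).

**Case $L=A_6$, $e=60$.** The stabilizers $S_3$ are self-normalizing in $L$, so $C_G(L)$ acts faithfully on the set of two $L$-orbits. By minimality, $G$ is $A_6\times C_2$, $S_6$, $\mathrm{PGL}_2(9)$ or $M_{10}$, and all point stabilizers lie in $L$.

In the first two groups, a Sylow 2-subgroup has the form $T_0\times C_2$ with $T_0\le L$ of order 8. This contradicts Theorem 2(b).

In the last two, there is a subgroup $T$ of order 8, dihedral or quaternion respectively, with $T\cap L\cong C_4$. Its point stabilizers lie in $Z(T)$. This contradicts Theorem 2(a).

**Case $L=A_5$, $e=10$.** Replace each $10\times10$ submatrix of $M$ by its eigenvalue on $\chi_4$, or on $\chi_5$. This gives $12\times12$ matrices $M_4,M_5$ with $M_iM_i^T=25I$.

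For a given block, let $x,y,z$ count the $b_j$ in $\{1,9\}$, $\{3,7\}$ and $\{4,6\}$ respectively. By (4),
$$x+4y+z=x+y+4z=25,\qquad x+y+z\le12 .$$
Thus $x=0$ and $y=z=5$. Since $\sum b_j=35$, there are five 3's, five 4's and two 0's. By (4), every row of $M_5$ is then nonnegative with ten positive entries. Two such rows cannot be orthogonal.

**Case $L=A_5$, $e=15$ or $30$.** Here $m$ is 8 or 4, so a Sylow 2-subgroup of $G$ is transitive on the $L$-orbits. By minimality, $G/L$ is a 2-group. Hence $C=C_G(L)$ is a 2-group, and it is cyclic and semiregular by Step 1.

Since $|G:LC|\le2$, the group $C$ has an involution $z$. If $e=15$, then $z$ moves every $L$-orbit. If $e=30$, then $z$ preserves every $L$-orbit, by Theorem 2(b) with $T_0$ a Sylow 2-subgroup of $L$. In both cases $L\langle z\rangle$ has four orbits of length 30, and $C/\langle z\rangle$ permutes them semiregularly. So $|C|\in\{4,8\}$.

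Let $Z\le C$ have order 4. Then $LZ$ has two orbits, which we call *halves*, on points and on blocks. They are interchanged by a group $H$ containing $LZ$ with index 2: take $H=LC$ if $|C|=8$, and $H=G$ otherwise.

Let $\overline M$ be the $30\times30$ orbit matrix of $Z$. Its entries lie in $\{0,\dots,4\}$, and $\overline M^T\overline M=25I+40J$. The $Z$-orbits in each half form a copy of the transitive 15-point $L$-set $\Omega$. We show that $\overline M$ is singular.

Let $P$ be a Sylow 5-subgroup of $L$. An involution in $N_L(P)$ fixes three points of $\Omega$, at most one in each $P$-orbit. So $N_L(P)$ preserves all three $P$-orbits. By the Frattini argument, $N_H(P)$ interchanges the halves. Thus the $6\times6$ orbit matrix of $PZ$ has the form
$$\begin{pmatrix}D_0&D_1\\D_1&D_0\end{pmatrix}.$$

Each matrix $D=D_0\pm D_1$ has constant column sums and satisfies $D^TD=25I+cJ$ for some $c$. The difference of two columns is therefore $(a,b,-a-b)$ with $a^2+ab+b^2=25$. This forces $5\mid a$ and $5\mid b$. So every row of $D_0$ and of $D_1$ is constant modulo 5.

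Let $f:\Omega\to\{0,\dots,4\}$ be a row of $\overline M$ restricted to a half. We have shown that, for every $P$, the sums of $f$ over the three $P$-orbits are congruent modulo 5.

The map $\Omega\to A_5/A_4$ divides $\Omega$ into five triples, and each $P$-orbit is a transversal of them. Let $\Lambda\le\mathbb F_5^\Omega$ consist of the vectors with zero sum on every triple. Then $f$ is orthogonal to the $P$-fixed vectors of $\Lambda$, for every $P$.

The module $\Lambda$ is the reduction of a lattice with character $2\chi_5$, and $\chi_5$ has 5-defect zero. So $\Lambda$ is a direct sum of two irreducible modules. Each has a nonzero $P$-fixed vector, so the $P$-fixed vectors span $\Lambda$ as $P$ varies.

Thus $f\perp\Lambda$. This means that $f$ is constant modulo 5 on each triple, and hence constant on each triple. So $\overline M$ has equal columns, a contradiction.

This completes the proof of Theorem 1. ∎

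## 4. Proof of Theorem 3

The next lemma applies Turyn's self-conjugacy argument [11] to a determinant. This lets us use an arbitrary cyclic subgroup, where the classical argument needs a quotient group.

**Lemma 6.** *Let $p,q,r$ be distinct primes with $q,r$ odd, and suppose that $p^j\equiv-1\pmod{qr}$ for some $j$. Then a symmetric design with*
$$n=p^2,\qquad k\equiv p\pmod q,\qquad k\equiv-p\pmod r$$
*has no semiregular cyclic automorphism group $C$ of order $qr$.*

*Proof.* Such a group is also semiregular on blocks. View the incidence matrix as an $m\times m$ matrix $\mathsf M$ over $\mathbb Z[C]$, and put $\delta=p^{-m}\det\mathsf M$.

For a character $\chi\ne1$ of $C$ we have $\chi(\mathsf M)\chi(\mathsf M)^*=p^2I$, so $|\chi(\delta)|=1$. The hypothesis on $p$ implies that complex conjugation fixes every prime ideal above $p$ in $\mathbb Z[\zeta_{qr}]$. Hence $\chi(\delta)$ is an algebraic integer. All its conjugates have absolute value 1, so it is a root of unity. Therefore
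$$\epsilon(\chi):=\chi(\delta)^{qr}=\pm1 .$$

The trivial character sends $\mathsf M$ to a matrix with Gram matrix $p^2I+\lambda qrJ$. So it sends $\delta$ to $\epsilon_0k/p$, where $\epsilon_0=\pm1$.

Let $\chi$ and $\psi$ have orders $q$ and $r$. Reduction modulo $1-\zeta_q$ gives $\epsilon(\chi)=\epsilon_0$ and $\epsilon(\chi\psi)=\epsilon(\psi)$. Reduction modulo $1-\zeta_r$ gives $\epsilon(\psi)=-\epsilon_0$ and $\epsilon(\chi\psi)=\epsilon(\chi)$. These four equations are inconsistent. ∎

For $\mathcal P_t(p)$, the congruences on $k$ hold when $q\mid p+t-1$ and $r\mid p+t+1$.

The explicit assertion of Theorem 3 now follows. By Theorem 2 the group is solvable, so it has a Hall subgroup of order 33, which is cyclic. Since $p^5\equiv-1\pmod{33}$, Lemma 6 applies with $q=3$ and $r=11$.

For the density assertion, we first show that large nonabelian composition factors are rare.

**Lemma 7.** *Fix $t\ge2$. Consider the primes $p$ for which the number $v$ in $\mathcal P_t(p)$ is divisible by the order $N>Y$ of some nonabelian simple group. Their upper density among the primes is $O(Y^{-1/2})$.*

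*Proof.* For large $p$ we have $v<p^3$. Suppose $p\mid N$. By Brauer and Reynolds [3], a nonabelian simple group whose order is divisible by $p$ and less than $p^3$ is $\mathrm{PSL}_2(p)$ or $\mathrm{PSL}_2(p-1)$. Then $p-1$ divides $(p+t)^2-1$, and hence divides $t(t+2)$. This happens for only finitely many $p$.

So assume $p\nmid N$ and $p\le x$. Then $(p+t)^2\equiv1\pmod N$. Thus $N\le(x+t)^2$, and $p$ lies in one of $O(N^{1/100})$ residue classes modulo $N$.

By the classification, there are $O(y^{1/3})$ orders of nonabelian simple groups up to $y$. The sums below run over these orders. By the Brun–Titchmarsh inequality, the orders $N\le\sqrt x$ account for
$$\ll\pi(x)\sum_{N>Y}\frac{N^{1/100}}{\varphi(N)}\ll\pi(x)Y^{-1/2}$$
primes. The other orders account for
$$\ll x^{1/50}\sum_{\sqrt x<N\le(x+t)^2}\Big(\frac xN+1\Big)\ll x^{2/3+1/50}=o(\pi(x))$$
primes. ∎

**Completion of the proof.** Fix $\varepsilon>0$. Choose $Y>t+1$ so that the upper density in Lemma 7 is less than $\varepsilon$.

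By Dirichlet's theorem, there is a finite set $Q_1$ of primes $q>Y$ with
$$q\equiv-1\pmod{8(t^2-1)},\qquad \prod_{q\in Q_1}(1-1/q)<\varepsilon .$$
Likewise, there is a finite set $Q_2$ of primes $r>\max Q_1$ with
$$r\equiv-1\ \Big(\mathrm{mod}\ 8(t^2-1)\prod_{q\in Q_1}q\Big),\qquad \prod_{r\in Q_2}(1-1/r)<\varepsilon .$$

The conditions $q\,\|\,p+t-1$ and $r\,\|\,p+t+1$ are independent congruence conditions on the prime $p$, with densities $1/q$ and $1/r$. So, outside a set of primes of upper density at most $3\varepsilon$, both of the following hold:

- there are $q\in Q_1$ and $r\in Q_2$ with $q\,\|\,p+t-1$ and $r\,\|\,p+t+1$;
- every nonabelian composition factor of every group $G$ of order $v$ has order at most $Y$.

Such a group $G$ is $\{q,r\}$-separable, so it has a Hall subgroup of order $qr$. This subgroup is cyclic, because $q<r$ and $q\nmid r-1$.

By quadratic reciprocity, $t-1$ and $t+1$ are squares modulo both $q$ and $r$, while $-1$ is not. Hence $p$ is a nonresidue modulo both primes. Since $(q-1)/2$ and $(r-1)/2$ are odd,
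$$p^{(q-1)(r-1)/4}\equiv-1\pmod{qr}.$$
By Lemma 6, $G$ contains no $\mathcal P_t(p)$ difference set. As $\varepsilon$ was arbitrary, Theorem 3 follows. ∎

## References

1. P. E. Becker, Investigation of solvable (120, 35, 10) difference sets, *J. Combin. Des.* 13 (2005), 79–107.
2. S. Braić, Primitive symmetric designs with at most 255 points, *Glas. Mat. Ser. III* 45 (2010). See also S. Braić, A. Golemac, J. Mandić and T. Vučičić, Primitive symmetric designs with up to 2500 points, *J. Combin. Des.* 19 (2011), 463–474.
3. R. Brauer and W. F. Reynolds, On a problem of E. Artin, *Ann. of Math.* 68 (1958), 713–720.
4. J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of Finite Groups*, Oxford University Press, 1985.
5. J. D. Dixon and B. Mortimer, *Permutation Groups*, Springer, 1996.
6. H. Kajiura and M. Matsumoto, A categorical proof of the nonexistence of (120, 35, 10)-difference sets, arXiv:2512.24597.
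7. E. S. Lander, *Symmetric Designs: An Algebraic Approach*, Cambridge University Press, 1983.
8. K. H. Leung, S. L. Ma and B. Schmidt, Nonexistence of abelian difference sets: Lander's conjecture for prime power orders, *Trans. Amer. Math. Soc.* 356 (2004), 4343–4358.
9. R. L. McFarland, A family of difference sets in non-cyclic groups, *J. Combin. Theory Ser. A* 15 (1973), 1–10.
10. O. T. O'Meara, *Introduction to Quadratic Forms*, Springer, 1963.
11. R. J. Turyn, Character sums and difference sets, *Pacific J. Math.* 15 (1965), 319–346.
12. H. Zassenhaus, On the spinor norm, *Arch. Math.* 13 (1962), 434–451.
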